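\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=16cm,textheight=23cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Mat}{M_2(\F_q)}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\im}{im}

\title[Domination and covering for $2\times2$ matrices]
{A polynomial approach to domination and covering for $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa(\Mat)$ be the least number of translates of the set of
singular matrices whose union is $\Mat$. Dol\v{z}an and \v{S}krekovski
proved that the total graph of $\Mat$ has domination number
$\min\{\kappa(\Mat),2q-2\}$ for odd $q$, and that $\kappa(\Mat)=2q-1$
for $q=3,4,5,7$. We give a short, self-contained proof of their theorem
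that needs no results on blocking sets or partial spreads. It also
yields $\kappa(\Mat)\ge2q-q/p$ in characteristic $p$, and so determines
the covering, domination, and total domination numbers over every
prime field.
\end{abstract}

\maketitle

\section{Introduction}

In the total graph of a matrix ring over a field, adjacency is the
vanishing of a determinant. Adding a matrix $X$ to each member of a
given set and multiplying the determinants produces a polynomial in
$X$, whose zeros describe what the set dominates. For $2\times2$
matrices, sharp bounds can be read from a few of its coefficients.

The \emph{total graph} $\tau(R)$ of a finite ring $R$ joins two distinct
elements whenever their sum is a zero-divisor, zero included. It goes
back to Anderson and Badawi~\cite{AB} in the commutative case. A set of
vertices is \emph{dominating} if it contains a neighbour of each vertex
outside it, and \emph{total dominating} if it contains a neighbour of
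every vertex. The least sizes of such sets are denoted by $\gamma$ and
$\gamma_t$. We call $D\subseteq\Mat$ a \emph{covering set} if for each
$X\in\Mat$ there is $d\in D$ with $\det(X+d)=0$, and write
$\kappa(\Mat)$ for the least size of a covering set. Throughout, $q$ is
a power of the prime $p$, the matrix units are $E_{ij}$, and the entries
of a matrix $d$ are $d_{ij}$.

A conjecture of Dol\v{z}an and Oblak~\cite[p.~2910]{DO} specializes to
\begin{equation}\label{For_conjecture}
\gamma(\tau(\Mat))=2q-1.
\end{equation}
Dol\v{z}an and \v{S}krekovski refuted it with the following
result~\cite[Theorem~1.1]{DS}.

\begin{theorem}\label{Tm_main}
The following hold for a prime power $q$.
\begin{enumerate}
\item[(a)] We have $\gamma(\tau(\Mat))\ge q+1$ when $q\ge3$, and
$\gamma(\tau(\Mat))\le2q-2$ when $q$ is odd. In particular,
\eqref{For_conjecture} is false for all odd $q$.
\item[(b)] For odd $q$,
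\[
\gamma(\tau(\Mat))=\min\{\kappa(\Mat),2q-2\}.
\]
\item[(c)] If $q=3,4,5,7$, then
$\kappa(\Mat)=\gamma_t(\tau(\Mat))=2q-1$, and $\gamma(\tau(\Mat))$
equals $4,7,8,12$, respectively.
\end{enumerate}
\end{theorem}

The hardest part is the lower bound on $\kappa$ in~(c). The proof
in~\cite{DS} passes to lines of $\PG(3,q)$. It uses Glynn's bound for
maximal partial spreads~\cite{Glynn} and the blocking-set theorems of
Brouwer and Schrijver~\cite{BS}, Bruen~\cite{Bruen}, and
Blokhuis~\cite{Blokhuis}. For $q=7$ it also needs a count of the
transversals to triples of lines. The case $q=3$ had been recorded by
Handelman~\cite{Handelman}. It was also computed by
Hadimani~\cite{Hadimani}, who studies $\kappa$ as the domination number
of the singular difference graph and asks for its value in general.

We replace the geometry by the fact that a nonzero polynomial over an
integral domain has no more roots than its degree. This treats all
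prime fields at once.

\begin{theorem}\label{Tm_cover}
For every power $q$ of a prime $p$,
\[
\kappa(\Mat)\ge2q-q/p.
\]
Consequently, $\kappa(M_2(\F_p))=\gamma_t(\tau(M_2(\F_p)))=2p-1$, and
$\gamma(\tau(M_2(\F_p)))=2p-2$ if $p$ is odd.
\end{theorem}

For $q\ge9$ this improves the explicit bounds
$q+\lceil\sqrt q\rceil+2$ and, for prime $q$, $(3q+5)/2$
of~\cite[Corollary~4.4]{DS}. For $q=8$ it is weaker by one. We do not
decide whether $\kappa(\Mat)=2q-1$ for nonprime $q\ge8$, and we do not
revisit the results of~\cite{DS} on other rings.

Our main tool is reduction of polynomials modulo $x^q-x$, used in the
manner of~\cite{Jamison,BS,AF,Alon}. We apply it to a polynomial of
R\'edei type~\cite{Redei}. The step that passes from restrictions to
lines to a bound on total degree, with its threshold $q-q/p$, adapts an
idea of Friedl and Sudan~\cite{FS} from low-degree testing. All the
facts we need from these sources are proved below.

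Section~\ref{Sec_domination} reduces domination to covering and proves
part~(b) of Theorem~\ref{Tm_main}. Section~\ref{Sec_polynomial} proves
Theorem~\ref{Tm_cover} and part~(a). Section~\ref{Sec_four} settles
$q=4$ by a parity argument, which completes part~(c).

\section{From domination to covering}\label{Sec_domination}

As in~\cite{DS}, let $W(D)$ consist of the matrices $X$ such that $X+d$
is invertible for all $d\in D$. Covering sets are characterized by
$W(D)=\varnothing$, and dominating sets by $W(D)\subseteq D$. If $D$ is
a covering set, then so are $D^T$, every translate of $D$, and $ADB$ for
all invertible $A,B$.

The upper bounds come from the constructions in~\cite[Lemma~4.2]{DO}
and~\cite[Propositions~2.1 and~3.1]{DS}, which we recall.

\begin{proposition}\label{Pr_upper}
We have
\[
\gamma(\tau(\Mat))\le\kappa(\Mat)\le\gamma_t(\tau(\Mat))\le2q-1.
\]
For even $q$ the first inequality is an equality, and for odd $q$ we
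have $\gamma(\tau(\Mat))\le2q-2$.
\end{proposition}

\begin{proof}
Total dominating sets cover, and covering sets dominate. For even $q$,
the identity $d+d=0$ shows that $W(D)$ is disjoint from $D$, so
dominating sets also cover.

The $2q-1$ matrices $xE_{11}$ and $xE_{12}$, with $x\in\F_q$, are
pairwise adjacent. They cover: either $X$ has zero second row and $X+0$
is singular, or one of $\det(X+xE_{11})$ and $\det(X+xE_{12})$ is a
nonconstant affine function of $x$. Hence they form a total dominating
set.

For odd $q$, the set
\[
D=\{I+xE_{12}:x\in\F_q\}\cup\{xI:x\ne-1\}
\]
has $2q-2$ elements, as its two parts share $I$. Let $X\notin D$. If
$X_{21}\ne0$, then $\det(X+I+xE_{12})$ is a nonconstant affine function
of $x$ and has a zero. Otherwise $X$ is triangular with a diagonal entry
$e\ne1$, and is adjacent to $-eI\in D$.
\end{proof}

A polynomial over $\F_q$ is \emph{reduced} if its degree in each variable
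is less than $q$. A reduced polynomial that vanishes at all points over
$\F_q$ is zero, by induction on the number of variables. Thus every
polynomial defines the same function as exactly one reduced polynomial,
its \emph{reduction}. This is found by repeatedly replacing $x^q$ by $x$
for each variable $x$. Each replacement lowers the degree of a monomial
by $q-1$.

\begin{lemma}\label{L:reduce}
Let $G\in\F_q[y_1,y_2]$ have degree at most $m$.
\begin{enumerate}
\item[(a)] If $G$ vanishes on $\F_q^2$, then no reduced monomial of degree
$m$ occurs in $G$.
\item[(b)] If $G$ is nonzero at exactly one point of $\F_q^2$, then
$m\ge2q-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a monomial has the same coefficient in $G$ as in its reduction,
which is zero.

(b) If the point is $(a,b)$, then the reduction of $G$ is
\[
G(a,b)\bigl(1-(y_1-a)^{q-1}\bigr)\bigl(1-(y_2-b)^{q-1}\bigr),
\]
which has degree $2q-2$.
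\end{proof}

The next proof starts from a weak form of~\cite[Lemma~5.1]{DS}. In place
of the degree count used there, we then list $2q$ uncovered matrices.

\begin{lemma}\label{L:uncovered}
If $|D|\le2q-3$ and $W=W(D)$ is nonempty, then $|W|\ge2q$.
\end{lemma}

\begin{proof}
Let $X\in W$ and let $u$ be a nonzero column vector. Each factor of
\[
G(y)=\prod_{d\in D}\det(X+uy^T+d)
\]
has degree at most one in $y=(y_1,y_2)^T$, since its quadratic part is
$\det(uy^T)=0$. As $G(0)\ne0$, Lemma~\ref{L:reduce}(b) gives $y\ne0$ with
$X+uy^T\in W$. The same argument applies with $yu^T$ in place of $uy^T$.
Thus from any member of $W$ we can reach another by adding a rank-one
matrix, and we may prescribe either its image or its kernel.

Fix $X$ and $X+N$ in $W$ with $N$ of rank one. For each of the $q$
one-dimensional subspaces $K\ne\ker N$, choose $Y_K$ with kernel $K$ and
$X+Y_K\in W$. For each of the $q$ one-dimensional subspaces $L\ne\im N$,
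choose $Z_L$ with image $L$ and $X+N+Z_L\in W$. These $2q$ members of $W$
are distinct. Indeed, if $Y_K=N+Z_L$ and $0\ne v\in K$, then $Nv=-Z_Lv$
is a nonzero vector in $L\cap\im N=\{0\}$.
\end{proof}

A dominating set contains $W(D)$, so by Lemma~\ref{L:uncovered} it must
cover if it has at most $2q-3$ elements. Hence, for every $q$,
\begin{equation}\label{For_lower}
\gamma(\tau(\Mat))\ge\min\{\kappa(\Mat),2q-2\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(b)]
Combine~\eqref{For_lower} with Proposition~\ref{Pr_upper}.
\end{proof}

\section{A polynomial lower bound for coverings}\label{Sec_polynomial}

Encode a matrix $d$ and a set $D$ of matrices by the polynomials
\[
\beta_d(s,t)=d_{11}+d_{21}s+d_{12}t+d_{22}st,\qquad
P_D(w,s,t)=\prod_{d\in D}\bigl(w+\beta_d(s,t)\bigr).
\]
As a polynomial in $w$, the product $P_D$ has the $|D|$ distinct roots
$-\beta_d\in\F_q[s,t]$. We shall show that, for a small covering set,
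the reduction of $P_D$ would be nonzero and keep all these roots,
although its degree in $w$ is less than $q$.

\begin{lemma}\label{L:coefficients}
Let $D$ be a covering set with $m\ge q$ elements, and let $t_0\in\F_q$.
If $w^ks^i$ occurs in $P_D(w,s,t_0)$, then $s^i(1+s)^k\in\F_q[s]$ has no
term $s^n$ with $m-q<n<q$.
\end{lemma}

\begin{proof}
Replacing $D$ by $D(I+t_0E_{21})$, we may assume that $t_0=0$. Write
$P_D(w,s,0)=\sum c_{ki}w^ks^i$, where $k+i\le m$, and fix $n$ with
$m-q<n<q$. For $a,b\in\F_q$, the polynomial
\[
G(y_1,y_2)=\prod_{d\in D}
\det\left(\begin{pmatrix}a&-y_1\\ b&y_2\end{pmatrix}+d\right)
\]
vanishes on $\F_q^2$ and has degree at most $m$. Its part of degree $m$
is
\[
\prod_{d\in D}\bigl((a+d_{11})y_2+(b+d_{21})y_1\bigr).
\]
By Lemma~\ref{L:reduce}(a), the coefficient of $y_1^ny_2^{m-n}$ here is
zero. Setting $(y_1,y_2)=(s,1)$ identifies it with the coefficient of
$s^n$ in $P_D(a+bs,s,0)$. Therefore
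\[
\sum_{k,i:\ 0\le n-i\le k}c_{ki}\binom{k}{n-i}a^{k+i-n}b^{n-i}=0
\qquad\text{for all }a,b\in\F_q.
\]
The left side is a reduced polynomial in $a,b$, since $k+i-n\le m-n<q$
and $n-i<q$. Different pairs $(k,i)$ give different monomials, so every
$c_{ki}\binom{k}{n-i}$ is zero. As $\binom{k}{n-i}$ is the coefficient of
$s^n$ in $s^i(1+s)^k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_cover}]
Put $r=q/p$, and suppose that a covering set $D$ has fewer than $2q-r$
elements. By adding matrices, we may assume that it has exactly
$m=2q-r-1\ge q$ elements. Let $H(w,s,t)$ be the reduction of $P_D$.

\emph{Step 1.} For $t_0\in\F_q$, every reduced monomial $w^ks^i$ occurring
in $P_D(w,s,t_0)$ satisfies $k+i<q-r$.

To see this, write $k=k_1r+k_0$ with $0\le k_0<r$. Since $k_1<p$, the
polynomial
\[
(1+s)^k=(1+s^r)^{k_1}(1+s)^{k_0}
\]
has nonzero coefficients at $1,s^r,\dots,s^{k_1r}$ and $s^k$. Thus the
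exponents in $s^i(1+s)^k$ run from $i<q$ to $i+k$ in steps of at most
$r$. By Lemma~\ref{L:coefficients}, they avoid the $r$ consecutive values
$q-r,\dots,q-1$. Hence they all lie below $q-r$.

\emph{Step 2.} The polynomial $H$ is nonzero, and each of its monomials
$w^ks^it^j$ satisfies
\begin{equation}\label{For_degrees}
k+i\le q-r,\qquad k+j\le q-r.
\end{equation}

Indeed, $H(w,s,t_0)$ is the reduction of $P_D(w,s,t_0)$. A nonreduced
monomial of the latter reduces to one of degree at most $m-(q-1)=q-r$.
By Step~1, $H(w,s,t_0)$ therefore has degree at most $q-r$. Its
coefficient of $w^{q-r}$ comes from $w^m$ alone and equals $1$, so
$H\ne0$. If $k+i>q-r$, the coefficient of $w^ks^i$ in $H$ is a reduced
polynomial in $t$ vanishing at every $t_0\in\F_q$, and hence is zero.
This proves the first inequality. The second is the first applied to the
covering set $D^T$, because $P_{D^T}(w,s,t)=P_D(w,t,s)$.

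\emph{Step 3.} Let $d\in D$. Since $\beta_d$ has degree at most one in
each variable, \eqref{For_degrees} shows that
\[
H(-\beta_d(s,t),s,t)\in\F_q[s,t]
\]
is reduced. It vanishes on $\F_q^2$, because $H$ and $P_D$ agree on
$\F_q^3$. It is therefore the zero polynomial. So $H$, a nonzero
polynomial of degree less than $q$ in $w$, has $m\ge q$ distinct roots in
the integral domain $\F_q[s,t]$. This contradiction proves
$\kappa(\Mat)\ge2q-r$.

For $q=p$ the bound is $2p-1$, and the remaining assertions follow from
Proposition~\ref{Pr_upper} and~\eqref{For_lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(a)]
For $q\ge3$, both $2q-q/p$ and $2q-2$ are at least $q+1$. The lower bound
thus follows from Theorem~\ref{Tm_cover} and~\eqref{For_lower}.
Proposition~\ref{Pr_upper} supplies the upper bound, which
contradicts~\eqref{For_conjecture}.
\end{proof}

\section{Matrices over the field of order four}\label{Sec_four}

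For $q=4$, Theorem~\ref{Tm_cover} is one short of the required bound. We
close the gap by a parity argument. Its second step is a direct
verification, in dual form, of the known fact that a nontrivial blocking
set of seven points in $\PG(2,4)$ meets each line in one or three
points~\cite{Bruen}.

\begin{proposition}\label{Pr_four}
We have $\kappa(M_2(\F_4))\ge7$.
\end{proposition}

\begin{proof}
Suppose that $D$ is a covering set with six elements. By
Lemma~\ref{L:coefficients} with $n=3$, the polynomial
$P_D(w,0,0)=\prod_d(w+d_{11})$ has no term $w^3$. In its reduction, $w^3$
therefore has coefficient $1$, coming from $w^6$. So it does not vanish
on all of $\F_4$, and the entries $d_{11}$ omit some value. Applying this
to the covering sets $ADB$ gives
\begin{equation}\label{For_omit}
\{u^Tdv:d\in D\}\ne\F_4\qquad\text{for all nonzero }u,v\in\F_4^2.
\end{equation}

If two members of $D$ differ by a matrix of rank one, replace $D$ by some
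$ADB$ so that their difference is $E_{21}$. In any case, translate $D$ so
that $d_{11}\ne0$ for all $d\in D$. Put
\[
f_d(x,y,z)=\frac1{d_{11}}
\det\left(\begin{pmatrix}0&x\\ y&z\end{pmatrix}+d\right)
=z+d_{22}+\frac{(x+d_{12})(y+d_{21})}{d_{11}}.
\]
For each fixed $x\in\F_4$, the equations $f_d=0$ define nonvertical lines
covering the $(y,z)$-plane, namely
\[
z=\mu y+(\mu d_{21}+d_{22}),\qquad\text{where }\mu=(x+d_{12})/d_{11}.
\]

\emph{Step 1.} Let $\ell\le6$ be the number of distinct lines among
these. By~\eqref{For_omit} with $u=(0,1)^T$ and $v=(\mu,1)^T$, some line
of each slope $\mu\in\F_4$ is missing. Its four points require four lines
of other slopes, so at most $\ell-4$ of our lines have slope $\mu$. Thus
$\ell\le4(\ell-4)$. It follows that $\ell=6$ and that each slope occurs
at most twice.

Members $d$ and $d+E_{21}$ would give the same line for $x=d_{12}$. By our
normalization, no two members of $D$ therefore differ by a matrix of rank
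one. In particular, their first rows are distinct.

\emph{Step 2.} At most three of the $15$ pairs of lines are parallel, so
at least $12$ pairs meet. The six lines cover the four points of a
vertical line with multiplicities $(3,1,1,1)$ or $(2,2,1,1)$, which
account for three or two meeting pairs, respectively. There are only four
vertical lines, so the first pattern always occurs. Hence, at every point
of $\F_4^3$, exactly three or five of the $f_d$ are nonzero. Nonzero
elements of $\F_4$ have cube $1$, so
\begin{equation}\label{For_parity}
\sum_{d\in D}f_d\cdot f_d^2=1.
\end{equation}
Both sides are reduced, so this is an identity of polynomials.

\emph{Step 3.} Give $\F_4^D$ the nondegenerate Hermitian form
$\langle a,b\rangle=\sum_d a_db_d^2$. For $M\in\{z,xy,x,y,1\}$, let
$c_M\in\F_4^D$ list the coefficients of $M$ in the $f_d$. The $25$
products $MN^2$ of these monomials are distinct, as the binary digits of
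the exponents determine $M$ and $N$. Since squaring is additive,
comparing coefficients in~\eqref{For_parity} gives
\[
\langle c_1,c_1\rangle=1,\qquad
\langle c_M,c_N\rangle=0\quad\text{for }(M,N)\ne(1,1).
\]
The vectors $c_z=(1)_d$, $c_{xy}=(1/d_{11})_d$, and
$c_y=(d_{12}/d_{11})_d$ are linearly independent, because a dependence
would put the six distinct first rows $(d_{11},d_{12})$ on one affine line
of $\F_4^2$. Their span $U$ has dimension three and lies in $U^\perp$, so
$U=U^\perp$. But then $c_1\in U^\perp=U$ gives
$\langle c_1,c_1\rangle=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(c)]
The cases $q=3,5,7$ are contained in Theorem~\ref{Tm_cover}. For $q=4$,
Propositions~\ref{Pr_upper} and~\ref{Pr_four} show that all three
parameters equal $7$.
\end{proof}

\end{document}
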